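# Sharp eigenvalue asymptotics for the Landau–Dirac operator with critical, non-critical and sign-changing shell interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhellal, Bruneau and Miranda found a three-term asymptotic formula, with an unbounded remainder, for the number of eigenvalues that a non-critical δ-shell of definite effective sign creates near a Landau–Dirac level. We determine this counting function up to O(1). At non-resonant levels we find the asymptotics of the individual eigenvalues, with an explicit constant. Both results extend to critical couplings, for which clustering was left open. When the effective coupling changes sign, the two sides of the level share the eigenvalues according to the equilibrium measure of the curve. As an application, one cluster of the infinite-mass exterior problem determines whether the obstacle is a disc.

## 1. Introduction

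### 1.1 Setting

Identify $\mathbb R^2$ with $\mathbb C\ni x$. For $b>0$ and $m\ge0$ let
$$D=\begin{pmatrix}m&Q^*\\ Q&-m\end{pmatrix},\qquad Q=-i\big(2\bar\partial+\tfrac b2x\big),\quad Q^*=-i\big(2\partial-\tfrac b2\bar x\big).$$
The spectrum of its self-adjoint realization $D_0$ in $L^2(\mathbb R^2;\mathbb C^2)$ consists of the infinitely degenerate levels $\mu_q=\sqrt{2bq+m^2}$ for $q\ge0$ and $\mu_q=-\sqrt{2b|q|+m^2}$ for $q<0$. We fix $q\in\mathbb Z$ and write $\mu=\mu_q$, $n=|q|$.

Let $\Sigma$ be a $C^\infty$ Jordan curve with interior $\Omega$ and outer unit normal $\nu\in\mathbb C$, and put $\sigma\cdot\nu=\begin{pmatrix}0&\bar\nu\\ \nu&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$. For real functions $\epsilon,\tau$ on $\Sigma$ set
$$\alpha=\epsilon+\tau,\qquad\beta=\epsilon-\tau,\qquad V=\operatorname{diag}(\alpha,\beta).$$
The operator $\mathbb D=D+V\delta_\Sigma$ acts as $D$ off $\Sigma$. Its domain consists of the $u\in L^2$ with $Du\in L^2(\mathbb R^2\setminus\Sigma)$ whose inner and outer traces $u^\pm\in H^{-1/2}(\Sigma)$ satisfy
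$$\tfrac12V(u^++u^-)+i\sigma\cdot\nu\,(u^+-u^-)=0.$$
We consider two cases.

* **(N)** $\epsilon,\tau\in C^1$ and $\epsilon^2-\tau^2\ne4$ everywhere. We put $r=0$.
* **(C)** $\epsilon,\tau\in C^\infty$, $\epsilon^2-\tau^2\equiv4$, and $\mu\neq0$. We put $r=\frac12$.

In both cases $\mathbb D$ is self-adjoint (Lemma 2). For a fixed small $\lambda_*>0$, let $\mathcal N_\pm(\lambda)$ be the number of eigenvalues $z$ of $\mathbb D$, with multiplicity, such that $\lambda<\pm(z-\mu)\le\lambda_*$.

Let $\psi(w)=Rw+\psi_0+\psi_1w^{-1}+\cdots$, with $R>0$, map $\{|w|>1\}$ conformally onto the exterior of $\Sigma$. It extends to a diffeomorphism from the unit circle $\mathbb T$ onto $\Sigma$. The number $R$ is the logarithmic capacity of $\Sigma$. The equilibrium measure $\omega$ is the image under $\psi$ of normalized arc length. Put
$$\rho=\frac{bR^2}2,\qquad \operatorname{Var}\Sigma=\int|x-\psi_0|^2\,d\omega=R^2+\sum_{j\ge1}|\psi_j|^2.\tag{1}$$

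### 1.2 Previous results

The best previous result I know of is [BBM, Theorem 5.1]. It assumes (N), that $|\epsilon|\ne|\tau|$ everywhere, and that $\pm\alpha/(4-\alpha\beta)>0$. With $l=|\ln\lambda|$, it states that $\mathcal N_\mp=O(1)$ and
$$\mathcal N_\pm(\lambda)=\frac l{\ln l}+\frac{l\ln\ln l}{(\ln l)^2}+\frac l{(\ln l)^2}\big(1+\ln\rho+o(1)\big).\tag{2}$$
Equivalently, the $k$-th eigenvalue lies at distance $e^{o(k)}\rho^k/k!$ from $\mu$.

Super-exponential clustering goes back to [RW, MR]. The capacity was introduced into the problem by Filonov and Pushnitski [FP]. Their results, and those for obstacles [PR1], Schrödinger δ-interactions [BEHL] and Dirac operators with potentials [BM], have the precision of (2). Parfenov [P2] had obtained capacity asymptotics for widths of classes of entire functions, with finer results in special cases.

For critical couplings, [BBM] determines the essential spectrum and explicitly leaves clustering open. The paper [BCF] treats critical shells without magnetic field. For sign-changing potentials with separated positive and negative parts, Pushnitski and Rozenblum [PR2] bound the proportion of eigenvalues on each side and identify it under a symmetry assumption.

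### 1.3 New results

Define the *effective coupling*
$$v=\frac{4(\epsilon+\tau)}{4-\epsilon^2+\tau^2}\quad\text{in case (N)},\qquad v=\frac{bR}2\,\frac{\epsilon+\tau}{\mu\epsilon+m\tau}\quad\text{in case (C)}.$$
In case (C) we have $|\epsilon|>|\tau|$ and $|\mu|\ge m$. Hence the denominator never vanishes, and $v$ has the sign of $\mu$.

**Theorem A (bounded remainder).** *Assume (N) or (C), and let $\pm v>0$ on $\Sigma$. Then, as $\lambda\downarrow0$, $\mathcal N_\mp(\lambda)=O(1)$ and*
$$\mathcal N_\pm(\lambda)=\frac{|\ln\lambda|}{W\big(|\ln\lambda|/(e\rho)\big)}+O(1),$$
*where $W$ is Lambert's function, the inverse of $y\mapsto ye^y$ on $(0,\infty)$. In particular, for every critical coupling the eigenvalues accumulate at the positive levels only from above and at the negative levels only from below.*

The next theorem needs a non-degeneracy condition. Write $H^s$ for the Sobolev spaces on $\Sigma$. Let $\mathcal X$ be the closure in $H^r$ of the set of traces of $\ker(D_0-\mu)$. Let $C_z$ be the principal value integral operator on $\Sigma$ whose kernel is that of $(D_0-z)^{-1}$. If $g\in H^{-r}$ and $g\perp\mathcal X$, then $C_\mu g:=\lim_{z\to\mu}C_zg$ exists (see §3). We call $\mu$ *resonant* if there is a nonzero pair $(g,f)\in H^{-r}\times\mathcal X$ with
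$$g\perp\mathcal X,\qquad g+V(C_\mu g+f)=0.\tag{3}$$

**Theorem B (individual eigenvalues).** *Under the assumptions of Theorem A, let $\mu$ be non-resonant. Then the eigenvalues in a small punctured neighbourhood of $\mu$ are simple. For a suitable integer $k_0$ they can be labelled $\mu\pm\lambda_k$, $k\ge k_0$, so that*
$$\lambda_k=K_q\,\frac{\rho^k}{k!}\,(1+o(1)),\qquad K_q=p_q\,bR\,\frac{\rho^n}{n!}\exp\Big(\int_\Sigma\ln|v|\,d\omega-\frac b2\operatorname{Var}\Sigma\Big).$$
*Here $p_0=1$, and $p_q=(\mu+m)/(2\mu)$ for $q\ne0$.*

**Theorem C (changing sign).** *Assume (N), and suppose that $\{v=0\}$ has length zero. Then*
$$\mathcal N_\pm(\lambda)=\big(\omega(\{\pm v>0\})+o(1)\big)\frac{|\ln\lambda|}{\ln|\ln\lambda|}.$$
*Without the assumption on $\{v=0\}$, all limit points of $\mathcal N_\pm(\lambda)\ln|\ln\lambda|/|\ln\lambda|$ lie between $\omega(\{\pm v>0\})$ and $\omega(\{\pm v\ge0\})$.*

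**Proposition D (absence of resonance).**

1. *The level $\mu_0=m$ is non-resonant in case (C). It is non-resonant in case (N) if $v>0$, or if $m=0$ and $v<0$.*
2. *Among the couplings of type (N) with nowhere vanishing $v$, those for which $\mu_q$ is non-resonant form a $C^1$-open and dense set.*
3. *If $|\epsilon|<|\tau|$ on $\Sigma$, then all levels are non-resonant for every $m$ outside a countable set. This includes all confining couplings $\epsilon^2-\tau^2=-4$.*

**Corollary E.** *For every $m\geq 0$, the eigenvalues near $m$ of the Landau–Dirac operator outside $\Omega$ with the infinite-mass boundary condition can be labelled $m+\lambda_k$, where*
$$\lambda_k\sim bR\,e^{-\frac b2\operatorname{Var}\Sigma}\,\rho^k/k!.$$
*Suppose that, for the same $b$ and $m$, the spectrum in some interval $(m,m+\delta)$ coincides with that for a disc. Then $\Omega$ is a disc of the same radius.*

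Theorems A and C need no resonance hypothesis. Two questions are not settled here. In case (C) with $q\ne0$, I do not prove that non-resonance is generic. Also, the critical case with $m=q=0$ is excluded; there the level coincides with the additional essential spectrum found in [BBM].

The proof reduces the problem exactly to a matrix $U^*\Delta A\Delta U$. Here $\Delta$ is diagonal and rapidly decreasing, while $U$ and $A$ are compact perturbations of Toeplitz matrices. Szegő's theorems then give the results. Szegő-type methods for singular numbers of embeddings of analytic function classes go back to Parfenov [P1].

**Normalization.** A dilation and a magnetic translation reduce everything to
$$b=2,\qquad\psi_0=0,$$
which we assume in §§2–7. Under the dilation, $v$, $\rho$ and $b\operatorname{Var}\Sigma$ are invariant, and $K_q$ scales like an energy. Multiplying $\lambda$ by a constant does not affect Theorems A and C.

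## 2. Boundary operators

Let $\gamma$ denote the trace on $\Sigma$. For $z\notin\operatorname{spec}D_0$ put $\Phi_z=(\gamma(D_0-\bar z)^{-1})^*:H^{-1/2}\to L^2(\mathbb R^2;\mathbb C^2)$. Define
$$Hh(x)=\frac i{2\pi}\,\mathrm{p.v.}\!\int_\Sigma\frac{h(y)\,ds(y)}{x-y},\qquad Sh(x)=-\frac1{2\pi}\int_\Sigma\ln|x-y|\,h(y)\,ds(y),\qquad\Theta=\begin{pmatrix}0&H\\H^*&0\end{pmatrix}.$$
We use the following facts from [BBM, §§2 and 6].

* **(F1)** The traces $u\mapsto u^\pm\in H^{-1/2}$ are continuous in the graph norm of $D$ on each side of $\Sigma$. If $u^+\in H^{1/2}$, then $u|_\Omega\in H^1(\Omega)$.
* **(F2)** $\Phi_z$ is a bijection onto the space of $L^2$ solutions of $(D-z)u=0$ in $\mathbb R^2\setminus\Sigma$. Moreover $(\Phi_zg)^\pm=C_zg\mp\frac i2\sigma\cdot\nu\,g$ and $C_z^*=C_{\bar z}$.
* **(F3)** $H$ and $S$ are pseudodifferential operators of orders $0$ and $-1$, and $S$ has principal symbol $1/(2|\xi|)$. The operators $HH^*-\frac14$, $H^*H-\frac14$ and $[H,f]$, for $f\in C^\infty$, are smoothing.
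* **(F4)** For $z\ne-m$, the operator $C_z-\Theta-(z+m\sigma_3)S$ has order $-2$.

For (F4), the explicit Green function in [BBM, Lemma 2.1] shows that the remainder has kernel $k_1\ln|x-y|+k_2$, with $k_1,k_2$ smooth on $\Sigma\times\Sigma$ and $k_1(x,x)=0$.

The resolvent identity gives
$$C_z-C_\zeta=(z-\zeta)\Phi_{\bar\zeta}^*\Phi_z.\tag{4}$$

Say that an operator $C$ is *of type $z$* if $C-\Theta-(z+m\sigma_3)S:H^{-1/2}\to H^{1/2}$ is compact. In case (C), call $z$ *admissible* if $z\epsilon+m\tau$ vanishes nowhere. In case (N), every $z$ is admissible. Nonreal $z$ and all $z$ near $\mu$ are admissible.

**Lemma 1.** *There are Hilbert spaces $\mathcal G\subset H^{-r}$ and $\mathcal G^\sharp\supset H^r$, depending only on $V$, such that the following holds for every $C$ of admissible type $z$.*

1. *$I+VC:\mathcal G\to\mathcal G^\sharp$ is Fredholm of index $0$. If $g\in H^{-1/2}$ and $(I+VC)g\in H^{1/2}$, then $g\in\mathcal G$.*
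2. *If $(I+VC)g=0$, then $\langle(C-C^*)g,g\rangle=0$.*
3. *If $I+VC$ is injective, then $M=(I+VC)^{-1}V:H^r\to H^{-r}$ is bounded and $M^*=(I+VC^*)^{-1}V$. Modulo compact operators $H^r\to H^{-r}$, its upper left entry is*
$$M_{11}\equiv\frac{4\alpha}{4-\alpha\beta}\ \text{ in case (N)},\qquad M_{11}\equiv\frac{\alpha}{z\epsilon+m\tau}\Big(-\frac{d^2}{ds^2}\Big)^{1/2}\ \text{ in case (C)}.\tag{5}$$

*Proof. Case (N).* Take $\mathcal G=\mathcal G^\sharp=L^2$. By approximation in $C^1$, the commutator $[H,f]$ is compact on $L^2$ and on $H^{\pm1/2}$ for $f\in C^1$. Hence, modulo compact operators on $L^2$ or on $H^{-1/2}$,
$$I+VC\equiv I+V\Theta,\qquad(I\pm V\Theta)(I\mp V\Theta)\equiv1-\alpha\beta/4.$$
The operators $I\pm V\Theta$ are therefore Fredholm with opposite indices. They are conjugate under $\sigma_3$, so both indices vanish.

Since $L^2$ is dense in $H^{-1/2}$ and the indices agree, $I+VC$ has the same kernel and cokernel on the two spaces. This proves 1. If $g=-VCg$, then $\langle Cg,g\rangle=-\langle Cg,VCg\rangle$ is real, which proves 2. Finally, $M^*=V(I+C^*V)^{-1}=(I+VC^*)^{-1}V$ and $M\equiv(1-\alpha\beta/4)^{-1}(V-V\Theta V)$. This proves 3.

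*Case (C).* We use a Schur complement, as in [BHOP] and [BBM, §6]. Put
$$L=\begin{pmatrix}1&0\\-\beta H^*&1\end{pmatrix},\qquad\mathcal G=L(H^{-1/2}\oplus L^2),\qquad\mathcal G'=(L^*)^{-1}(H^{1/2}\oplus L^2),\qquad\mathcal G^\sharp=V\mathcal G'.$$
Then $\mathcal G'$ is the dual of $\mathcal G$, and
$$L^*(V^{-1}+\Theta)L=\operatorname{diag}\big(\alpha^{-1}-H\beta H^*,\ \beta^{-1}\big).$$
The first entry is smoothing, by (F3) and $\alpha\beta=4$. Hence $L^*(V^{-1}+C)L$ is bounded from $H^{-1/2}\oplus L^2$ to $H^{1/2}\oplus L^2$. Modulo compact operators it equals
$$\operatorname{diag}\big((z+m)S+(z-m)H\beta S\beta H^*,\ \beta^{-1}\big).$$
The first entry has principal symbol
$$\frac{z+m+(z-m)\beta^2/4}{2|\xi|}=\frac{z\epsilon+m\tau}{\alpha|\xi|}.$$
Up to lower order it is a nowhere vanishing function times $S$. So $V^{-1}+C:\mathcal G\to\mathcal G'$ is Fredholm of index $0$. If $(I+VC)g\in H^{1/2}$, the second row gives $g_2+\beta H^*g_1\in H^{1/2}$, and so $g\in\mathcal G$. This proves 1.

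The adjoint of $V^{-1}+C:\mathcal G\to\mathcal G'$ is $V^{-1}+C^*$. This gives 2 and the formula for $M^*$. Finally, $M=L\,[L^*(V^{-1}+C)L]^{-1}L^*$ has the same upper left entry as its middle factor, which gives (5). ∎

**Lemma 2.** *$\mathbb D$ is self-adjoint. For admissible $z\notin\operatorname{spec}D_0\cup\{-m\}$ we have $\dim\ker(\mathbb D-z)=\dim\ker(I+VC_z)$. If this number is zero, then $z\notin\operatorname{spec}\mathbb D$ and*
$$(\mathbb D-z)^{-1}=(D_0-z)^{-1}-\Phi_z(I+VC_z)^{-1}V\Phi_{\bar z}^*.\tag{6}$$

*Proof.* By (F2), $u\in\operatorname{dom}\mathbb D$ and $(\mathbb D-z)u=f$ hold exactly when
$$u=(D_0-z)^{-1}f+\Phi_zg,\qquad(I+VC_z)g=-V\Phi_{\bar z}^*f$$
for some $g\in H^{-1/2}$. Lemma 1 now gives everything except self-adjointness. For nonreal $z$, (4) gives $C_z-C_z^*=(z-\bar z)\Phi_z^*\Phi_z$, so $I+VC_z$ is injective by Lemma 1(2). Then (6) and Lemma 1(3) show that $((\mathbb D-z)^{-1})^*=(\mathbb D-\bar z)^{-1}$. ∎

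When $V$ is invertible, (6) is the Krein formula of [BBM]. So $\mathbb D$ is the self-adjoint operator studied there.

## 3. An exact counting formula

Let $\mathcal F$ be the Fock space of entire functions, with $\|F\|^2=\pi^{-1}\int|F|^2e^{-|x|^2}$. The map
$$\mathcal L_nF=(\pi n!)^{-1/2}e^{-|x|^2/2}(\partial-\bar x)^nF$$
is unitary from $\mathcal F$ onto $\ker(Q^*Q-4n)$. It satisfies $Q^*\mathcal L_{n-1}=-2i\sqrt n\,\mathcal L_n$ and $Q\mathcal L_n=2i\sqrt n\,\mathcal L_{n-1}$. Consequently
$$\mathcal WF=\sqrt{p_q}\,\Big(\mathcal L_nF,\ \frac{2i\sqrt n}{\mu+m}\mathcal L_{n-1}F\Big)\tag{7}$$
is unitary from $\mathcal F$ onto $\ker(D_0-\mu)$. For $q=0$ the second component is $0$.

Put $P=\mathcal W\mathcal W^*$ and $J=\gamma\mathcal W$. By Cauchy's estimates, $J:\mathcal F\to H^s$ is compact for every $s$. Also $P\Phi_z=(\mu-z)^{-1}\mathcal WJ^*$.

Fix $c\in\mathbb R$, to be chosen later. For small $t\neq0$ define
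$$\kappa(t)=\frac t{1+ct},\qquad C(t)=C_{\mu+t}+\frac{JJ^*}{\kappa(t)}.$$
By (4),
$$C(t)-C(t')=(t-t')\,\Phi_{\mu+\overline{t'}}^*(1-P)\Phi_{\mu+t}.\tag{8}$$
The function $(1-P)\Phi_z$ is holomorphic near $\mu$. So $C(t)$ extends holomorphically to $t=0$, it is of type $\mu+t$, and $C'(t)\ge0$ for real $t$.

Write $C(0)=C^\circ+cJJ^*$, where $C^\circ$ is symmetric and independent of $c$. The condition $g\perp\mathcal X$ means $J^*g=0$, and in that case $C_\mu g=C^\circ g=C(0)g$.

Suppose that $t$ is nonreal and $(I+VC(t))g=0$. Lemma 1(2) and (8) give $(1-P)\Phi_{\mu+t}g=0$. Thus $\Phi_{\mu+t}g$ is smooth across $\Sigma$, and $g=0$ by (F2). The analytic Fredholm theorem now gives
$$M(t):=(I+VC(t))^{-1}V=M^{\rm reg}(t)+M^{\rm sing}(t).$$
Here $M^{\rm reg}:H^r\to H^{-r}$ is holomorphic at $0$, and $M^{\rm sing}$ is a polynomial in $1/t$ with finite-rank coefficients and no constant term. Both are symmetric for real $t$. By continuity, (5) holds for $M^{\rm reg}(0)$ with $z=\mu$.

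For a compact self-adjoint $T$, let $n_+(\lambda;T)$ be the number of its eigenvalues greater than $\lambda$.

**Lemma 3.** *For all small $\lambda>0$,*
$$\mathcal N_\pm(\lambda)=n_+\big(|\kappa(\pm\lambda)|;\ \pm J^*M(\pm\lambda)J\big)+\mathrm{const}.\tag{9}$$

*Proof.* For small real $t\ne0$, the equation $(I+VC_{\mu+t})g=0$ is equivalent to $\kappa(t)g=M(t)JJ^*g$. By Lemma 2, the multiplicity of $\mu+t$ as an eigenvalue of $\mathbb D$ equals that of $\kappa(t)$ as an eigenvalue of $J^*M(t)J$.

Since $M'=-MC'M\le0$, the family $\pm J^*M(\pm\lambda)J$ is continuous and non-increasing on some interval $(0,\lambda']$. The same is true of each of its upper min–max values. The function $|\kappa(\pm\lambda)|$ is strictly increasing, so each min–max value meets it at most once. The number of such meetings in $(\lambda,\lambda']$ is the value of the $n_+$ term in (9) at $\lambda$ minus its value at $\lambda'$. ∎

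This argument does not use compactness of the resolvent difference, which fails in case (C).

## 4. Factorization of the trace map

Let $\ell^2=\ell^2(\{-n,-n+1,\dots\})$, with standard basis $(e_j)$. Identify $\mathcal F$ with $\ell^2$ by $F=\sum_kf_kx^{k+n}/\sqrt{(k+n)!}$. Then
$$F^{(n)}=\sum_{k\ge0}c_kf_kx^k,\qquad c_k=\sqrt{(k+n)!}\,/k!.$$

For $a\in C(\mathbb T)$ let $T(a)=(\hat a(j-k))_{j,k}$. Write $A\approx a$ if $A-T(a)$ is compact. This relation respects sums, products, adjoints and inverses. If $a$ has no zeros and winding number $0$, then any $A\approx a$ is Fredholm of index $0$ (see [BS]). For $a>0$ put $\operatorname{GM}(a)=\exp\frac1{2\pi}\int_0^{2\pi}\ln a(e^{i\phi})\,d\phi$.

Define $\Delta=\operatorname{diag}(d_j)$, where $d_j=1$ for $j<0$ and $d_j=(j+1)^rc_jR^j$ for $j\ge0$. Then
$$d_j^2\sim\frac{R^{2j}}{(j-n-2r)!},\qquad\frac{d_{j+1}}{d_j}\to0.\tag{10}$$

**Lemma 4.** *We have $J=E\Delta U$, where:*

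1. *$U$ is boundedly invertible on $\ell^2$, and $U\approx\exp(R\psi_1w^{-2})$.*
2. *$E:\ell^2\to H^r$ is bounded and injective, with range $\mathcal X$.*
3. *If $M:H^r\to H^{-r}$ is bounded and satisfies (5) with $z=\mu$, then $E^*ME\approx a$, where*
$$a=\frac{2p_q}{n!}\,R^{-2r}\,|\psi'|^{1-2r}\,e^{-|\psi|^2}\,(v\circ\psi).\tag{11}$$

*Proof.* Fix $x_0\in\Omega$. For entire $F$ define $y=y(F)$ by
$$y_j=F^{(j+n)}(x_0)\quad(j<0),\qquad y_j=(j+1)^r\,\widehat{F^{(n)}\circ\psi}\,(j)\quad(j\ge0).$$
For $j\ge0$ these are weighted Faber coefficients of $F^{(n)}$.

*Step 1: the operator $E$.* Let $G$ be entire, and let $G_+$ be the part of $G\circ\psi$ with nonnegative frequencies. The remaining part, transplanted to $\Sigma$, extends holomorphically to the exterior and vanishes at infinity. It therefore does not contribute to Cauchy's formula for $G$ in $\Omega$. Plemelj's formula gives
$$G\circ\psi=G_++\Gamma G_+,\qquad\Gamma h(w)=\frac1{2\pi i}\int_{\mathbb T}\Big(\frac{\psi'(\xi)}{\psi(\xi)-\psi(w)}-\frac1{\xi-w}\Big)h(\xi)\,d\xi.\tag{12}$$
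The kernel of $\Gamma$ is smooth on $\mathbb T\times\mathbb T$.

Take $G=F^{(n)}$. We see that $y(F)$ determines $F$ and that $\|F^{(n)}\|_{H^r}\le\mathrm{const}\,\|y\|$. Integrating along $\Sigma$, and fixing the constants of integration by Cauchy's formula at $x_0$, we get $\|F^{(i)}\|_{H^{r+1}}\le\mathrm{const}\,\|y\|$ for $i<n$.

Polynomials $F$ give all finitely supported $y$. Hence $y(F)\mapsto JF$ extends to a bounded operator $E:\ell^2\to H^r$. By (7) and (12), $E$ differs by a compact operator from
$$E_0y=\Big(\chi\cdot\Big(\sum_{j\ge0}(j+1)^{-r}y_jw^j\Big)\circ\psi^{-1},\ 0\Big),\qquad\chi=\Big(\frac{p_q}{\pi n!}\Big)^{1/2}e^{-|x|^2/2}.$$
(The dominance of the highest derivative was already exploited in [FP, PR1].) The operator $E_0$ is bounded below on a subspace of finite codimension, so $E$ has closed range.

Given $y\in\ell^2$, choose polynomials $F_N$ with $y(F_N)\to y$. For $i\le n$, the functions $F_N^{(i)}$ converge in $L^2(\Sigma)$. Being holomorphic, they also converge in $L^2(\Omega)$, to the derivatives of a holomorphic function $F$. By (F1), $Ey$ is the trace of the solution $\mathcal WF$ of $(D-\mu)u=0$ in $\Omega$, with $\mathcal WF$ given by formula (7).

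Suppose $Ey=0$. Then the extension of $\mathcal WF$ by zero belongs to $\ker(D_0-\mu)$. It is real analytic, so it vanishes. Thus $(\partial-\bar x)^nF=0$ in $\Omega$, and applying $\bar\partial^n$ gives $F=0$. The holomorphic functions $F_N^{(i)}$ then tend to $0$ in $L^2(\Omega)$, so their traces tend to $0$ in $H^{-1/2}$. Hence $y=0$, and $E$ is injective.

*Step 2: the symbol.* Modulo compact operators, $E^*ME$ equals $E_0^*ME_0$, which involves only $M_{11}$. Use the coordinate $w=e^{i\phi}$, in which $ds=|\psi'|\,d\phi$.

In case (N) we obtain the Toeplitz matrix with symbol $2\pi\chi^2v|\psi'|$. In case (C), $M_{11}$ has principal symbol $vR^{-1}|j|/|\psi'|$, where $j$ is the frequency dual to $\phi$. The two factors $(j+1)^{-1/2}$ cancel $|j|$. We obtain the compression to nonnegative frequencies of an operator of order $0$ with principal symbol $2\pi\chi^2v/R$. In both cases this is (11).

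*Step 3: the operator $U$.* Define $U$ by $y(F)=\Delta UF$, so that $J=E\Delta U$. The rows with $j<0$ are finitely many bounded functionals on $\mathcal F$.

Since $\psi_0=0$, we can write $\psi(w)=Rw(1+h(1/w))$, where $h(\xi)=(\psi_1/R)\xi^2+\cdots$ and $|h(\xi)|\le C_1|\xi|^2$ for $|\xi|\le1$. For $j\ge0$ we have $U_{jk}=0$ if $k<j$, and
$$U_{jk}=R^l\,\frac{c_k}{c_j}\,[\xi^l](1+h(\xi))^k,\qquad l=k-j\ge0,$$
where $[\xi^l]$ denotes the Taylor coefficient. In particular $U_{jj}=1$.

Let $l\ge1$. Cauchy's estimate on $|\xi|=\sqrt{l/k}$ bounds the Taylor coefficient by $e^{C_1l}(k/l)^{l/2}$. Since $k!/j!\ge(k!)^{l/k}\ge(k/e)^l$, we also have
$$\frac{c_k}{c_j}=\Big(\frac{j!}{k!}\prod_{i=1}^n\frac{k+i}{j+i}\Big)^{1/2}\le(e/k)^{l/2}(1+l)^{n/2}.$$
Therefore
$$|U_{j,j+l}|\le(1+l)^{n/2}\big(Re^{C_1+1/2}\big)^l\,l^{-l/2}.$$
This bound is independent of $j$ and summable in $l$. So these rows form a norm-convergent sum of diagonals, and $U$ is bounded.

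For fixed $l$ and $j\to\infty$ we have $k^{l/2}c_k/c_j\to1$. Also $(1+h(\xi/\sqrt k))^k\to e^{\psi_1\xi^2/R}$ locally uniformly. Hence $U_{j,j+l}\to[\xi^l]e^{R\psi_1\xi^2}$, and so $U\approx\exp(R\psi_1w^{-2})$.

Thus $U$ is Fredholm of index $0$. It is injective because $y(F)$ determines $F$, so it is invertible. Finally, $\Delta U$ has dense range, so $\operatorname{Ran}E=\mathcal X$. ∎

Put $B=(UU^*)^{-1}$. It is positive and invertible, and $B\approx\varphi:=|\exp(R\psi_1w^{-2})|^{-2}$, with $\operatorname{GM}(\varphi)=1$. Write $\operatorname{ind}_+$ for the maximal dimension of a subspace on which a form is positive definite. For symmetric $M$, Lemma 4 gives
$$n_+(\lambda;J^*MJ)=\operatorname{ind}_+(\Delta E^*ME\Delta-\lambda B).\tag{13}$$

## 5. Graded Toeplitz matrices

For an operator $A$ on $\ell^2$, let $A_{<k}$ and $A_{>k}$ be its compressions to the indices $j<k$ and $j>k$. Let $P_{<k}$, $P_{\le k}$, $P_{\ge k}$ be the coordinate projections.

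We use three classical theorems of Szegő [GS], for real $a\in C(\mathbb T)$. Here $|\cdot|$ is normalized arc length.

* **(S1)** The normalized eigenvalue distribution of $T(a)_{<k}$ converges weakly to the distribution of $a$ under $|\cdot|$.
* **(S2)** If $a>0$, then $\det T(a)_{<k+1}/\det T(a)_{<k}\to\operatorname{GM}(a)$.
* **(S3)** If $a>0$, then $\inf\{\langle T(a)y,y\rangle:\ y_j=0\text{ for }j<k,\ y_k=1\}=\operatorname{GM}(a)$.

**Lemma 5.** *Let $A\approx a$ be self-adjoint, and let self-adjoint operators $A^{(k)}$ converge to $A$ in norm. Fix $\theta>0$ and put $N_k=\operatorname{ind}_+(\Delta A^{(k)}\Delta-\theta d_k^2B)$.*

1. *If $a>0$, then $N_k=k+O(1)$. If $a<0$, then $N_k=O(1)$.*
2. *All limit points of $N_k/k$ lie between $|\{a>0\}|$ and $|\{a\ge0\}|$.*
3. *Let $a>0$ and let $A$ be injective. There is an integer $k_1$, depending only on $A$, such that for all large $k$*
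$$N_k=k+k_1+1\ \text{ if }\theta<\operatorname{GM}(a),\qquad N_k=k+k_1\ \text{ if }\theta>\operatorname{GM}(a).$$

*Proof.* Multiply on both sides by the bounded invertible matrix $Z_k=\operatorname{diag}_j(1/\max(d_j,d_k))$. This does not change $\operatorname{ind}_+$. By (10),
$$\|Z_k\Delta-P_{\le k}\|\to0,\qquad\|d_kZ_k-P_{\ge k}\|\to0.$$
Therefore, with an error that tends to $0$ in operator norm,
$$N_k=\operatorname{ind}_+(Y_k+o(1)),\qquad Y_k=P_{\le k}AP_{\le k}-\theta P_{\ge k}BP_{\ge k}.\tag{14}$$

The compression of $Y_k$ to $e_k^\perp$ is $A_{<k}\oplus(-\theta B_{>k})$, and the second summand is uniformly negative. For each $\delta>0$, the operator $A-T(a)$ is a finite-rank operator plus one of norm at most $\delta$. Hence, for large $k$,
$$\#\{\text{eigenvalues of }T(a)_{<k}\text{ above }2\delta\}-O_\delta(1)\le N_k\le\#\{\text{eigenvalues of }T(a)_{<k}\text{ above }-2\delta\}+O_\delta(1).$$
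Taking $2\delta<\min|a|$ proves 1. Applying (S1) and letting $\delta\downarrow0$ proves 2.

For 3, write $A=T(a)+K$ with $K$ compact. We first show that $A_{<k}$ is uniformly invertible for large $k$, by the standard finite section argument. If not, then along a subsequence there are unit vectors $\xi_k\in\operatorname{Ran}P_{<k}$ with $A_{<k}\xi_k\to0$. Every weak limit point lies in $\ker A=\{0\}$, so $K\xi_k\to0$. Then $\langle T(a)\xi_k,\xi_k\rangle\to0$, contradicting $a>0$.

The number of negative eigenvalues of $A_{<k}$ is bounded and non-decreasing in $k$. So $\operatorname{ind}_+A_{<k}=k+k_1$ for a fixed $k_1$ and all large $k$.

Now eliminate the blocks $j<k$ and $j>k$, which $Y_k$ does not couple to each other. This makes $Y_k$ congruent to
$$A_{<k}\ \oplus\ (a_k-\theta b_k)\ \oplus\ (-\theta B_{>k}),\tag{15}$$
by transformations that are uniformly bounded together with their inverses. Here $a_k$ and $b_k$ are the Schur complements at the index $k$ of the compressions of $A$ to $j\le k$ and of $B$ to $j\ge k$.

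The number $b_k$ is the infimum in (S3) with $B$ in place of $T(a)$. Since $\|P_{\ge k}(B-T(\varphi))P_{\ge k}\|\to0$, we get $b_k\to\operatorname{GM}(\varphi)=1$.

To find the limit of $a_k$, put $\xi_k=e_k-A_{<k}^{-1}P_{<k}Ae_k$, so that $P_{\le k}A\xi_k=a_ke_k$. Define $\xi_k^0$ and $a_k^0$ in the same way from $T(a)$. Both sequences of vectors are bounded. Every weak limit point of $\xi_k$ lies in $\ker A=\{0\}$, so
$$a_k-a_k^0=\langle A\xi_k,\xi_k^0\rangle-\langle\xi_k,T(a)\xi_k^0\rangle=\langle K\xi_k,\xi_k^0\rangle\to0.$$
The number $a_k^0$ is the ratio of determinants in (S2). Hence $a_k\to\operatorname{GM}(a)$.

If $\theta\ne\operatorname{GM}(a)$, it follows that $Y_k$ is uniformly invertible for large $k$. The error in (14) then does not change $\operatorname{ind}_+$, and (15) gives 3. ∎

## 6. Proofs of the theorems

In this section $a$ is the function (11). It has the sign of $v\circ\psi$.

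**Proof of Theorems A and C.** Take $c=0$. Dropping $M^{\rm sing}$, whose rank is bounded, changes (9) by $O(1)$. By (13),
$$\mathcal N_\pm(d_k^2)=\operatorname{ind}_+(\Delta A^{(k)}\Delta-d_k^2B)+O(1),\qquad A^{(k)}=\pm E^*M^{\rm reg}(\pm d_k^2)E.$$
The operators $A^{(k)}$ converge in norm to $\pm E^*M^{\rm reg}(0)E\approx\pm a$, so Lemma 5 applies. If $\pm v>0$, it gives $\mathcal N_\pm(d_k^2)=k+O(1)$ and $\mathcal N_\mp(d_k^2)=O(1)$. In general, the limit points of $\mathcal N_\pm(d_k^2)/k$ lie between $\omega(\{\pm v>0\})$ and $\omega(\{\pm v\ge0\})$.

Put $\Xi(y)=y\ln(y/(e\rho))$. By (10) and Stirling's formula, $d_{k+1}^2\le\lambda\le d_k^2$ implies $|\ln\lambda|=\Xi(k)+O(\ln k)$. Since $\Xi'(y)=\ln(y/\rho)$, this gives
$$k=\Xi^{-1}(|\ln\lambda|)+O(1),\qquad\text{where}\quad\Xi^{-1}(l)=\frac l{W(l/(e\rho))}\sim\frac l{\ln l}.$$
Both theorems follow because $\mathcal N_\pm$ is monotone. ∎

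**Proof of Theorem B.** We first choose $c$. Suppose that $c$ is nonreal and $(I+V(C^\circ+cJJ^*))g=0$. Lemma 1(2) gives $J^*g=0$. Then $(g,0)$ satisfies (3), so $g=0$. By the analytic Fredholm theorem, there is a real $c$ for which $I+VC(0)$ is invertible. For this $c$, the function $M(t)$ is holomorphic at $0$.

Next, $A=\pm E^*M(0)E\approx|a|$ is injective. Indeed, suppose $Ay=0$, and put $f=Ey$ and $g=-M(0)f$. Then $E^*g=0$ and $g+V(C(0)g+f)=0$. So (3) holds, and non-resonance gives $f=0$, hence $y=0$.

For $\theta>0$ and large $j$, define $\lambda(j,\theta)$ by $|\kappa(\pm\lambda(j,\theta))|=\theta d_j^2$. Then $\lambda(j,\theta)\sim\theta d_j^2$. Let $\theta_1<\operatorname{GM}(|a|)<\theta_2$. By (9), (13) and Lemma 5(3), there is an integer $k_2$, independent of $\theta_1$ and $\theta_2$, such that for large $j$
$$\mathcal N_\pm(\lambda(j,\theta_1))=j+k_2+1,\qquad\mathcal N_\pm(\lambda(j,\theta_2))=j+k_2.$$
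Order the eigenvalues by decreasing distance from $\mu$. Since $\theta_1$ and $\theta_2$ may be taken arbitrarily close to $\operatorname{GM}(|a|)$, the eigenvalue with number $j+k_2+1$ lies at distance $\operatorname{GM}(|a|)\,d_j^2(1+o(1))$ from $\mu$. By (10), these eigenvalues are eventually simple.

The function $\ln|\psi'|$ is harmonic in $\{|w|>1\}\cup\{\infty\}$, so $\operatorname{GM}(|\psi'|)=R$. Hence
$$\operatorname{GM}(|a|)=\frac{2p_q}{n!}R^{1-4r}\exp\Big(\int\ln|v|\,d\omega-\operatorname{Var}\Sigma\Big).$$
With $k=j-n-2r$, (10) reads $d_j^2\sim R^{2n+4r}R^{2k}/k!$. The product of these two expressions is $K_q\rho^k/k!$ for $b=2$. ∎

## 7. Non-resonance and the inverse problem

**Proof of Proposition D(1).** For $q=0$, every element of $\mathcal X$ has second component zero. Let $g\perp\mathcal X$. Then $P\Phi_zg=0$, so $u=\lim_{z\to m}\Phi_zg$ exists in $L^2$. Off $\Sigma$ it satisfies
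$$Q^*u_2=0,\qquad Qu_1=2mu_2.$$
By (F1) and (F2), $u^\pm=C_mg\mp\frac i2\sigma\cdot\nu\,g$.

In the exterior, $u_2=e^{|x|^2/2}\,\overline G$ with $G$ holomorphic. Square integrability forces every Laurent coefficient of $G$ at infinity to vanish. So $u_2^-=0$, that is,
$$(C_mg)_2=-\tfrac i2\nu g_1\qquad\text{for all }g\perp\mathcal X.\tag{16}$$

Now let $(g,f)$ satisfy (3), and put $h=C_mg+f$. By (3) and (16),
$$h_1=-g_1/\alpha,\qquad g_2=\tfrac i2\beta\nu g_1.\tag{17}$$
It suffices to show $g_1=0$. Then $g=0$ and $\alpha f_1=0$, so $f=0$.

*Case (N).* The vector $g'=(g_1,0)$ is also orthogonal to $\mathcal X$. Hence $\langle h,g'\rangle=\langle g,C_mg'\rangle$. Inserting (17), and (16) for $g'$, we obtain
$$\int_\Sigma\Big(\frac1\alpha-\frac\beta4\Big)|g_1|^2\,ds+\langle g',C_mg'\rangle=0,\qquad\text{where }\ \frac1\alpha-\frac\beta4=\frac1v.$$
The entry $(C_z)_{11}$ is the single layer operator of $(z+m)(Q^*Q+m^2-z^2)^{-1}$. It is nonnegative for $-m<z<m$, and it is odd in $z$ if $m=0$. So $\langle g',C_mg'\rangle\ge0$, with equality if $m=0$. Under either hypothesis on $v$ we get $g_1=0$.

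*Case (C).* Here $m>0$. By Step 1 of Lemma 4, $f$ is the trace of a solution $\tilde f$ of $(D-m)\tilde f=0$ in $\Omega$. The solution $w=u|_\Omega+\tilde f$ has trace $h-\frac i2\sigma\cdot\nu\,g$. By (16), (17) and $\alpha\beta=4$, this trace equals $(0,-i\nu g_1)$.

Applying (F1) to $(w_1,0)$ gives $w_1\in H_0^1(\Omega)$. Hence
$$2m\|w_2\|^2=\langle Qw_1,w_2\rangle=\langle w_1,Q^*w_2\rangle=0.$$
So $w_2=0$, and therefore $g_1=0$. ∎

**Proof of Proposition D(2).** Resonance means that
$$\mathcal R_V=\begin{pmatrix}I+VC^\circ&VE\\E^*&0\end{pmatrix}$$
has a nontrivial kernel in $L^2\oplus\ell^2$. By Lemma 1, a finite-rank change makes the upper left block invertible. By the formula for the inverse modulo compact operators in the proof of Lemma 1, and by Lemma 4(3), the Schur complement is then $\approx-a$. This symbol is real and nowhere zero. So $\mathcal R_V$ is Fredholm of index $0$. Non-resonance is therefore equivalent to invertibility of $\mathcal R_V$, which is an open condition.

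Next, $\mathcal R_V$ is injective whenever $V$ is a complex diagonal matrix function with $\operatorname{Im}V>0$ on $\Sigma$ or $\operatorname{Im}V<0$ on $\Sigma$. Indeed, let $(g,y)$ be in the kernel and put $h=C^\circ g+Ey$. Then $g=-Vh$, and
$$-\langle Vh,h\rangle=\langle g,h\rangle=\langle g,C^\circ g\rangle\in\mathbb R.$$
So $h=0$, and then $g=0$ and $y=0$.

By the analytic Fredholm theorem, $\mathcal R_{V+\eta I}$ is invertible for all small $\eta\ne0$. Taking $\eta$ real proves density. ∎

**Proof of Proposition D(3).** Here $\alpha\beta<0$. The family $V_\eta=\operatorname{diag}(\eta\alpha,\beta/\eta)$ is of type (N) for $\eta>0$, and $\operatorname{Im}V_\eta$ is definite for nonreal $\eta$. Fix a reference mass $m>0$. By the preceding proof, the set of $\eta>0$ for which $\mu$ is resonant for $V_\eta$ is discrete.

Let $m'>0$ be another mass, and mark the corresponding objects with a prime. For $z$ near $\mu$, define $z'$ near $\mu'$ by $z'^2-m'^2=z^2-m^2$. Put
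$$\eta_z=\frac{z'+m'}{z+m},\qquad\Lambda_z=\operatorname{diag}(\eta_z^{1/2},\eta_z^{-1/2}).$$
Then $D'-z'=\Lambda_z^{-1}(D-z)\Lambda_z^{-1}$. Hence $C'_{z'}=\Lambda_zC_z\Lambda_z$ and $\mathcal X'=\Lambda_\mu\mathcal X$.

Let $(g',f')$ be a resonant pair for $(m',V)$. Since $V$ is invertible, $g=\Lambda_\mu g'$ is nonzero, and $g\perp\mathcal X$. The residue of $C_z$ at $\mu$ is $-JJ^*$, and $J^*\Lambda_zg'$ vanishes at $z=\mu$. Therefore $C'_{\mu'}g'\in\Lambda_\mu(C_\mu g+\mathcal X)$.

It follows that $g$ satisfies (3), with some $f\in\mathcal X$, for the mass $m$ and the coupling $\Lambda_\mu V\Lambda_\mu=V_{\eta_\mu}$. The number $\eta_\mu=(\mu'+m')/(\mu+m)$ is positive and strictly monotone in $m'$. So each level is resonant for at most countably many $m'$, and there are countably many levels. ∎

**Proof of Corollary E.** For $(\epsilon,\tau)=(0,2)$, the operator $\mathbb D$ is the direct sum of the interior and exterior infinite-mass operators, and the interior one has compact resolvent [BBM, §§3–4]. Here $v=1$. Proposition D(1) and Theorem B give the asymptotics.

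If two obstacles have the same cluster, then for some integer $l$
$$K_0\,\frac{\rho^k}{k!}\sim K_0'\,\frac{\rho'^{\,k+l}}{(k+l)!}.$$
This forces first $\rho=\rho'$, then $l=0$, and then $K_0=K_0'$. So the two curves have the same $R$ and the same $\operatorname{Var}\Sigma$. By (1), $\operatorname{Var}\Sigma=R^2$ holds exactly when $\psi$ is affine, that is, when $\Omega$ is a disc of radius $R$. ∎
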